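\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\PW}{{\tt PW}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Critical densities]{Critical densities for exponential approximation of random functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the Beurling--Malliavin density of the frequencies needed to approximate a function in $L^2[-\pi,\pi]$ with independent Gaussian Fourier coefficients. The critical density lies between $2/3$ and $7/8$ for real frequencies. It equals $1/2$ for complex frequencies, and $2/3$ for frequencies symmetric about the real line. For monotone variances, these statements hold if and only if a logarithmic integral converges.
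\end{abstract}

\maketitle

\section{Introduction and main results}

A system of exponentials complete in $L^2[-\pi,\pi]$ must have density at least $1$. Belov, Borichev and Kuznetsov \cite{BBK} found that a single typical function can be approximated with a smaller density, if the frequencies are allowed to depend on the function. This paper is about how much can be saved.

We use their model. Let $\omega:[0,\infty)\to(0,1]$ be non-increasing and square integrable, and let $\zeta_n$, $n\in\Z$, be independent standard complex Gaussian variables. Almost surely, the formula
$$
\widehat f(n)=\zeta_n\omega(|n|),\qquad n\in\Z,
$$
defines a function $f\in L^2[-\pi,\pi]$.

For a sequence $\Lambda\subset\C$, let $\mathcal E(\Lambda)$ be the closed span of $e^{i\lambda t}$, $\lambda\in\Lambda$, in $L^2[-\pi,\pi]$. As usual, a point of multiplicity $m$ contributes $t^le^{i\lambda t}$, $0\le l<m$. Let $\PW_\sigma$ be the Paley--Wiener space of type $\sigma$. The Beurling--Malliavin density \cite{BM} is
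$$
D_{BM}(\Lambda)=\inf\{\sigma/\pi:\ \text{some }V\in\PW_\sigma\setminus\{0\}\text{ vanishes on }\Lambda\}.
$$

Theorem 1 of \cite{BBK} assumes that $x\omega(x)\ge\delta>0$ for $x\ge1$ and that
\begin{equation}\label{dbl}
\omega(2x)\ge\delta\omega(x),\qquad x\ge1.
\end{equation}
It gives an unspecified $\varepsilon>0$ such that, almost surely, $f\in\mathcal E(\Lambda)$ for a set $\Lambda\subset\R$ with $D_{BM}(\Lambda)<1-\varepsilon$, the exponentials being a Riesz basis in their span. The authors observe that $\varepsilon\le1/2$ and ask for non-trivial estimates of $\varepsilon$. We know of no later work on this question.

We show that every $\varepsilon<1/8$ is possible and that no $\varepsilon>1/3$ is. Moreover, for the approximation itself it suffices that
\begin{equation}\label{log}
\int_0^\infty\frac{\Omega(x)}{1+x^2}\,dx<\infty,\qquad\text{where }\Omega=\log(1/\omega).
\end{equation}

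\begin{theorem}\label{t1}
Let $0<\varepsilon<1/8$.

{\rm(a)} If \eqref{log} holds, then almost surely there is a set $\Lambda\subset\R$ such that $D_{BM}(\Lambda)<1-\varepsilon$ and $f\in\mathcal E(\Lambda)$.

{\rm(b)} If \eqref{dbl} holds for some $\delta>0$, then $\Lambda$ can be chosen so that, in addition, $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ is a Riesz basis in $\mathcal E(\Lambda)$. In particular, $f=\sum_{\lambda\in\Lambda}b_\lambda e^{i\lambda t}$ in $L^2[-\pi,\pi]$ with $(b_\lambda)\in\ell^2$.
\end{theorem}

Let $d_\C(f)$ be the infimum of $D_{BM}(\Lambda)$ over all sequences $\Lambda\subset\C$ with $f\in\mathcal E(\Lambda)$. Define $d_{\rm sym}(f)$ and $d_\R(f)$ in the same way, with the restrictions $\Lambda=\overline\Lambda$ and $\Lambda\subset\R$ respectively. Clearly, $d_\C\le d_{\rm sym}\le d_\R\le1$.

\begin{theorem}\label{t2}
If \eqref{log} holds, then almost surely
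$$
d_\C(f)=\frac12,\qquad d_{\rm sym}(f)=\frac23,\qquad \frac23\le d_\R(f)\le\frac78.
$$
If \eqref{log} fails, then almost surely all three quantities equal $1$.
\end{theorem}

Thus the condition on $\omega$ is optimal, and two of the three critical densities are found exactly. We do not determine the exact value of $d_\R(f)$.

The values $1/2$ and $2/3$ agree with a count of real parameters. A Fourier coefficient carries two of them, while a term $be^{i\lambda t}$ carries four if $\lambda\in\C$ and three if $\lambda\in\R$. The finite-dimensional counterpart of the problem is the Waring problem for binary forms, where the real and complex ranks behave differently; see \cite{Bl}.

From \cite{BBK} we take the passage to meromorphic interpolation on $\Z$, the plan of joining local solutions by a fixed point argument while leaving the remaining frequencies at or near the integers, and the use of Avdonin's theorem. The local solutions in \cite{BBK} exist only on rare, widely spaced groups of integers. Ours exist on nearly all long blocks. They come from combining the classical algebra of Gauss quadrature \cite{Sz} with Wendel's theorem \cite{W} on random points in a half-space.

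\subsection*{Outline of the paper}
In Section~\ref{s2} we interpolate random data on blocks of integers by rational functions with few poles, all of them real, and join the blocks in Proposition~\ref{glue}. In Section~\ref{s3} we find the critical types for interpolation by quotients of Paley--Wiener functions (Proposition~\ref{crit}). Section~\ref{s4} derives Theorems~\ref{t1} and~\ref{t2} and ends with two remarks.

\section{Interpolation with real poles}\label{s2}

We write $\mathcal P_m$ for the complex polynomials of degree less than $m$, and $\mathcal Z(V)$ for the zeros of $V$. The first lemma turns vanishing moments into a saving in the number of poles.

\begin{lemma}\label{gauss}
Let $X$ be a set of $N$ real points, $I=\conv X=[x_0-\ell,x_0+\ell]$, $1\le k<N-1$ and $j\ge1$. Suppose that $c\in\C^X$ and weights $\nu_x>0$ satisfy
\begin{equation}\label{mom}
\sum_{x\in X}\nu_xc_xP(x)=0,\qquad P\in\mathcal P_{2k+j}.
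\end{equation}
Let $Q$ be the monic orthogonal polynomial of degree $k$ for $\nu$. Put $\Pi(z)=\prod_{x\in X}(z-x)$ and
$$
V(z)=\Pi(z)\sum_{x\in X}\frac{\nu_xQ(x)}{z-x},\quad
U(z)=\Pi(z)\sum_{x\in X}\frac{\nu_xc_xQ(x)}{z-x},\quad r=\frac UV.
$$
Then:

{\rm(i)} $V$ has degree $N-k-1$, its zeros are simple and lie in $I$, and the number $\sum_{x\in X}x-\sum_{\lambda\in\mathcal Z(V)}\lambda$ is a sum of $k+1$ points of $I$;

{\rm(ii)} $r$ has no poles in $X$, and $r(x)=c_x$ for $x\in X\setminus\mathcal Z(V)$;

{\rm(iii)} $|r(y)|\le\|c\|_\infty(\ell/|y-x_0|)^j$ for $y\in\R\setminus I$; in particular, $r(\infty)=0$.
\end{lemma}

\begin{proof}
Put $\mu_x=\nu_xQ(x)^2$. As a polynomial in $x$, $(Q(z)-Q(x))/(z-x)$ has degree less than $k$. Hence orthogonality and \eqref{mom} give
\begin{equation}\label{qv}
QV=\Pi\sum_{x\in X}\frac{\mu_x}{z-x},\qquad QU=\Pi\sum_{x\in X}\frac{\mu_xc_x}{z-x}.
\end{equation}
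The polynomial $QV$ has degree $N-1$. Its zeros are the zeros of $\sum\mu_x/(z-x)$, which are simple and lie in $I$, together with the points of $X$ where $Q=0$. So a multiple zero of $QV$ is double and is a zero of $Q$. Therefore $V$ has $N-k-1$ simple zeros in $I$. By \eqref{qv}, the zeros of $QV$ add up to $\sum_Xx-x_*$, where $x_*=\sum\mu_xx/\sum\mu_x\in I$. The zeros of $Q$ and the point $x_*$ are the $k+1$ points required in (i).

Assertion (ii) holds because $U(x)=c_xV(x)$ on $X$ and the zeros of $V$ are simple.

For (iii), let $T(x)=((x-x_0)/(y-x_0))^j$. As a function of $x$, $(1-T(x))/(y-x)$ belongs to $\mathcal P_j$. By \eqref{mom} and \eqref{qv},
$$
r(y)=\sum_{x\in X}\frac{\mu_xc_xT(x)}{y-x}\Big/\sum_{x\in X}\frac{\mu_x}{y-x}.
$$
All the numbers $y-x$ have the same sign, so $r(y)$ is a convex combination of the numbers $c_xT(x)$.
\end{proof}

Next we find the weights. Let $B$ be a set of $N$ real points and let $m\ge1$. Call $c\in\C^B$ \emph{admissible} if no $P\in\mathcal P_m\setminus\{0\}$ satisfies $\Re(c_xP(x))\ge0$ for all $x\in B$. Admissible vectors form an open set. For such $c$ the function
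$$
P\mapsto\sum_{x\in B}\exp\bigl(-\Re(c_xP(x))\bigr)
$$
is strictly convex on $\mathcal P_m$ and tends to infinity with $P$, locally uniformly in $c$. It therefore has a unique minimum point $P_c$, which depends continuously on $c$. Put
\begin{equation}\label{nu}
\nu_x(c)=\exp\bigl(-\Re(c_xP_c(x))\bigr).
\end{equation}
Differentiating in the directions $P$ and $iP$, we get $\sum_B\nu_x(c)c_xP(x)=0$ for all $P\in\mathcal P_m$. The weights do not change if we translate $B$ or multiply $c$ by a positive number.

We need a stable form of admissibility. Fix $\eta\in(0,1/100)$ and put $\theta=\eta^2/2$. Let $S_\theta=\{w:|\arg w|\le\pi/2+\theta\}\cup\{0\}$. Call $c\in(\C\setminus\{0\})^B$ \emph{balanced} if no $P\in\mathcal P_m\setminus\{0\}$ satisfies $c_xP(x)\in S_\theta$ for all $x\in B$. If $c$ is balanced, $c'_x\ne0$ and $|\arg(c'_x/c_x)|\le\theta$ on $B$, then $c'$ is admissible.

\begin{lemma}\label{wendel}
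Let $m\le(1/4-\eta)N+1$ and $N\ge N(\eta)$. If the arguments of $c_x$, $x\in B$, are independent and uniformly distributed, then $c$ is balanced with probability at least $1-e^{-\eta^2N}$.
\end{lemma}

\begin{proof}
We may assume that $|c_x|=1$. The vectors $c_x(1,x,\dots,x^{m-1})\in\C^m=\R^{2m}$ are independent and symmetrically distributed. Almost surely any $2m$ of them are linearly independent over $\R$. Indeed, their determinant is real analytic in the arguments, and it is non-zero when $m$ of the $c_x$ equal $1$ and the other $m$ equal $i$.

Wendel's theorem \cite{W} says that $N$ such vectors lie in a half-space bounded by a hyperplane through $0$ with probability $2^{1-N}\sum_{l<2m}\binom{N-1}l$. (By general position, it does not matter whether the half-space is open or closed.) This is the probability that $c$ is not admissible. By Hoeffding's inequality, it is at most $e^{-2\eta^2(N-1)}$ for large $N$.

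Now replace $S_0$ by $S_\theta$ at one point $x$ at a time. Condition on all $c_y$, $y\ne x$, and consider the non-zero $P$ satisfying the current constraints at these $y$. If there are none, or if one of them vanishes at $x$, the replacement changes nothing. Otherwise, the values of $c_x$ for which $c_xP(x)\in S_0$ for some such $P$ form a non-empty union of closed half-circles. This union is an arc of length at least $\pi$, possibly the whole circle, and the replacement lengthens it by at most $2\theta$. So each step multiplies the probability by at most $1+2\theta/\pi$. Finally, $(1+2\theta/\pi)^Ne^{-2\eta^2(N-1)}\le e^{-\eta^2N}$ for large $N$.
\end{proof}

A \emph{cell} is a set of $L$ consecutive integers, with $L$ large. Its \emph{block} $B$ is obtained by deleting $\lceil\eta L\rceil$ points at each end. With every block we associate its midpoint $x_B$ and the numbers
$$
N=\card B,\qquad k=\lfloor(1/8-\eta)N\rfloor,\qquad j=\lceil\eta N\rceil,\qquad m=2k+j.
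$$
Then $m\le(1/4-\eta)N+1$, as in Lemma~\ref{wendel}. Put
$$
w_B(n)=\Bigl(\frac N{2|n-x_B|}\Bigr)^j.
$$
Note that $w_B(n)\le(1-2\eta)^j$ for integers $n$ outside the cell.

Fix a locally finite set $\Theta\subset\R\setminus\Z$, possibly empty. Given an admissible $c\in\C^B$, apply Lemma~\ref{gauss} to $X=B\cup(\Theta\cap\conv B)$. On $B$ we use the data $c$ and the weights \eqref{nu}, and at the additional points the data $0$ and the weights $1$. Denote the resulting functions by $V_B[c]$ and $r_B[c]$. The coefficients of $V_B[c]$, and the values of $r_B[c]$ on $\R\setminus\conv B$, depend continuously on $c$.

\begin{proposition}\label{glue}
Let $\mathcal G$ be a family of blocks of disjoint cells, and let $Y$ be the union of these blocks. Suppose that $c\in\C^Y$ is balanced on every $B\in\mathcal G$ and that
\begin{equation}\label{small}
\sum_{B\in\mathcal G,\,B\not\ni n}w_B(n)\max_B|c|\le\frac\theta4|c_n|,\qquad n\in Y.
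\end{equation}
Then there is $c'\in\C^Y$, admissible on every $B\in\mathcal G$, such that for $n\in Y$
$$
c'_n+\sum_{B\not\ni n}r_B[c'](n)=c_n,\qquad \sum_{B\not\ni n}|r_B[c'](n)|\le\frac\theta2|c_n|.
$$
\end{proposition}

\begin{proof}
The set $\mathcal K=\{c':|c'_n-c_n|\le\theta|c_n|/2,\ n\in Y\}$ is convex and compact in the product topology. Its elements are admissible on every block. By Lemma~\ref{gauss}(iii), $|r_B[c'](n)|\le2w_B(n)\max_B|c|$ for $c'\in\mathcal K$ and $n\in Y\setminus B$. Hence, by \eqref{small}, the map
$$
c'\mapsto\Bigl(c_n-\sum_{B\not\ni n}r_B[c'](n)\Bigr)_{n\in Y}
$$
sends $\mathcal K$ into itself. It is continuous, since each series converges uniformly on $\mathcal K$. The Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

\section{Interpolation in Paley--Wiener spaces}\label{s3}

From now on $a_n=(-1)^n\widehat f(n)$. An entire function is called real if it is real on $\R$.

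\begin{proposition}\label{crit}
Assume \eqref{log} and fix $u,v\in(0,\pi)$. Almost surely, the problem
\begin{equation}\label{uv}
U(n)=a_nV(n),\quad n\in\Z,\qquad U\in\PW_u,\quad V\in\PW_v\setminus\{0\},
\end{equation}

{\rm(i)} has a solution if $u+v>\pi$, and has none if $u+v<\pi$;

{\rm(ii)} has a solution with real $V$ if $2u+v>2\pi$, and has none with real $V$ if $2u+v<2\pi$.
\end{proposition}

Both existence and non-existence will follow from one local estimate. It concerns pairs $F=(F_1,F_2)$ of entire functions, with $|F|=\max(|F_1|,|F_2|)$, numbers $\sigma_1,\sigma_2\in(0,\pi)$, and one of the following three settings:
$$
\begin{array}{llll}
{\rm(I)}& R_nF=F_1(n)-a_nF_2(n),& &\sigma_1+\sigma_2<\pi;\\
{\rm(II)}& R_nF=F_1(n)-a_nF_2(n),& F_2\text{ real},&2\sigma_1+\sigma_2<2\pi;\\
{\rm(III)}& R_nF=F_1(n)-\Re(a_nF_2(n)),& F_1\text{ real},&\sigma_1+2\sigma_2<\pi.
\end{array}
$$

\begin{lemma}\label{local}
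Fix a setting and $\sigma_1,\sigma_2$. There is $\gamma>0$ such that, almost surely, the following holds for all sufficiently large odd $N$ and all integers $x$ with $|x|\le N^2$ and $\Omega(|x|+N)\le\gamma N$. No pair $F$ satisfies the three conditions
\begin{gather*}
|F_i(z)|\le e^{\gamma N+\sigma_i|\Im z|},\qquad |z-x|\le N,\quad i=1,2,\\
|F(t)|\ge e^{-\gamma N}\quad\text{for some }t\in[x,x+1],\\
|R_nF|\le e^{-N},\qquad |n-x|<N/2.
\end{gather*}
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,1/2)$ so that $s_i=\sigma_i+\kappa$ satisfy the same strict inequalities as $\sigma_i$, including $s_i<\pi$. Put $\beta=\kappa^2/8$. Choose $0<\rho<\beta/12$ with $\rho+\rho\log(2/\rho)<\beta/2$, and then $0<\gamma<\beta\rho/16$.

Let $J=\{n\in\Z:|n-x|<N/2\}$. Consider the pairs $T=(T_1,T_2)$ of sequences on $J$ in which $T_i$ is a linear combination of $e^{i\xi n}$ with $\xi\in(2\pi/N)\Z$, $|\xi|\le s_i$, subject to the reality condition of the setting. With the $\ell^2$ norm they form a real Euclidean space $\mathcal T$ of dimension at most $4N$. Let $R:\mathcal T\to\ell^2(J)$ be the real-linear map $T\mapsto(R_nT)$, and let $\Delta=\det R^*R$. We bound $\Delta$ from below and then show that a pair $F$ would violate this bound.

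\emph{Step 1: a lower bound for $\Delta$.} By the Cauchy--Binet formula, $\Delta$ is a polynomial of degree at most $4$ in each of the $2N$ variables $\Re a_n,\Im a_n$. We first evaluate it at $a_n=e^{i\tau n}$, for a suitable $\tau\in(2\pi/N)\Z$ and large $N$.

In (I), take $\tau$ close to $\pi$. In (III), take $\tau$ slightly larger than $s_1+s_2$. In both cases the two terms of $RT$ have disjoint spectra modulo $2\pi$, and $\|RT\|\ge\|T\|/\sqrt2$. In (II), take $\tau$ slightly larger than $s_1$. Then $[\tau,\tau+s_2]\subset(s_1,2\pi-s_1)$, so $RT$ displays the coefficients of $T_2$ at all non-negative frequencies. As $T_2$ is real, $\|T_2\|\le\sqrt2\|RT\|$, and $\|T_1\|\le\|RT\|+\|T_2\|$. In all cases $\Delta\ge e^{-CN}$ at this point.

Let $p$ be a polynomial of degree at most $4$, let $y\in[-1,1]$, and let $X$ be a centred real Gaussian variable with variance $s^2\le1$. Then
\begin{equation}\label{ball}
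\mathbb E|p(X)|^{-1/8}\le Cs^{-1/2}|p(y)|^{-1/8}.
\end{equation}
Indeed, $|p(y)/p(X)|\le\prod(1+|X-y|/|X-z|)$, the product being over the zeros $z$ of $p$. Now use H\"older's inequality and the uniform bound
\begin{align*}
\mathbb E\Bigl|\frac{X-y}{X-z}\Bigr|^{1/2}&\le\bigl(\mathbb E|X-y|^{3/2}\bigr)^{1/3}\bigl(\mathbb E|X-z|^{-3/4}\bigr)^{2/3}\le Cs^{-1/2}.
\end{align*}
Applying \eqref{ball} to the $2N$ variables in turn, we obtain
$$
\mathbb E\Delta^{-1/8}\le C^N\prod_{n\in J}\omega(|n|)^{-1}\le C^Ne^{\gamma N^2}.
$$
By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{det}
\Delta\ge e^{-16\gamma N^2}
\end{equation}
for all large $N$ and all $x$ under consideration. Also, $(a_n)$ is almost surely bounded, so $\|R\|$ is bounded independently of $x$ and $N$.

\emph{Step 2: many small singular values.} Suppose that $F$ exists. The rest of the argument is deterministic, and we translate so that $x=0$. Let $K=\lfloor\rho N\rfloor$. For a unit vector $q\in\R^K$ put
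$$
G(z)=e^{-z^2/N}F(z)\sum_{l<K}q_l\Bigl(\frac{z-t}{\rho N}\Bigr)^l.
$$
For $|z|\le N$, the last sum is at most $K(2/\rho)^K\le e^{\beta N/2-\gamma N}$ in modulus when $N$ is large. Let $\Gamma$ be the boundary of the rectangle $|\Re z|\le N/2$, $|\Im z|\le\kappa N/2$. On $\Gamma$ we have $|e^{-z^2/N}|\le e^{\kappa|\Im z|-2\beta N}$, whence
\begin{equation}\label{gam}
|G_i(z)|\le e^{-3\beta N/2+s_i|\Im z|},\qquad z\in\Gamma.
\end{equation}
For $s_i<\xi<2\pi-s_i$, the kernel $e^{-i\xi z}/(1-e^{-2\pi iz})$ is $O(e^{-s_i|\Im z|})$ on $\Gamma$, since $N$ is odd. Integrating $G_i$ against it gives
$$
\sum_{n\in J}G_i(n)e^{-i\xi n}=O(Ne^{-3\beta N/2}).
$$
So the orthogonal projection $T_q$ of $G|_J$ onto $\mathcal T$ satisfies
\begin{equation}\label{proj}
\|G|_J-T_q\|=O(Ne^{-3\beta N/2}).
\end{equation}
The factor multiplying $F$ is real on $\R$, so $|R_nG|\le e^{\beta N/2-N}$ on $J$. Consequently, $\|RT_q\|\le e^{-\beta N}$ for large $N$.

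To bound $T_q$ from below, integrate $G_i(w)/((w-z)\sin\pi w)$ over $w\in\Gamma$. For $|z-t|=\rho N$, \eqref{gam} gives
$$
G_i(z)=\sum_{n\in J}G_i(n)\frac{\sin\pi(z-n)}{\pi(z-n)}+O\bigl(Ne^{\pi\rho N-3\beta N/2}\bigr).
$$
Thus $|G(z)|\le CNe^{\pi\rho N}(\|G|_J\|+e^{-3\beta N/2})$ on this circle. On the other hand, the geometric mean of $|\sum q_lw^l|$ over $|w|=1$ is at least $2^{-K}\max|q_l|$, by Vieta's formulas and Jensen's formula. Since $\log|e^{-z^2/N}F_i(z)|$ is subharmonic,
$$
\max_{|z-t|=\rho N}|G(z)|\ge e^{-1}2^{-K}K^{-1/2}e^{-\gamma N}.
$$
Together with \eqref{proj} and $\gamma<\rho$, this yields $\|T_q\|\ge e^{-6\rho N}\ge e^{-\beta N/2}$ for large $N$.

The map $q\mapsto T_q$ is linear. Hence $R$ has $K$ singular values not exceeding $e^{-\beta N/2}$, and $\Delta\le C^Ne^{-\beta NK}$. This contradicts \eqref{det}, because $16\gamma<\beta\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{crit}]
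Since $\Omega$ is monotone, \eqref{log} implies $\Omega(x)=o(x)$. Using Lemma~\ref{local} with a fixed $x$ and $N\to\infty$, we see that almost surely, in each setting,
\begin{equation}\label{uniq}
\left.\begin{array}{l}|F_i(z)|\le e^{\sigma_i|\Im z|+o(|z|)},\quad z\to\infty,\\ R_nF=0,\quad n\in\Z,\end{array}\right\}\ \Longrightarrow\ F=0.
\end{equation}
In settings (I) and (II), with $F=(U,V)$, this gives the non-existence statements.

For existence, we claim that in settings (I) and (III) the sequences $(R_nF)$, with $F_i\in\PW_{\sigma_i}$, are not dense in $\ell^2(\Z)$. In (III) we mean the real space $\ell^2(\Z)$. Suppose, to the contrary, that $(R_nF^{(l)})$ converges to the unit vector at $n=0$ as $l\to\infty$.

Put $\Omega_0(t)=\Omega(t)+\sqrt t$ and
$$
\Phi(t)=2\int_1^\infty\Omega_0\bigl((1+|t|)s\bigr)s^{-3}\,ds.
$$
This function is even and continuous, and $\int\Phi(t)(1+t^2)^{-1}dt<\infty$. For $t>0$ it is non-decreasing, $\Phi\ge\Omega_0$, and $\Phi(t)/t^2$ is non-increasing. In particular, $\Phi(t)=o(t)$. Let $\widetilde\Phi$ be its Poisson integral in the two half-planes. Then $\widetilde\Phi(z)=o(|z|)$.

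Fix $A\ge\max(4,9/\gamma)$. Let $M_l=\max_{\R}|F^{(l)}|e^{-A\Phi}$, the maximum being attained at $t_l$. Since $R_0F^{(l)}\to1$, the numbers $M_l$ stay away from $0$. Poisson's inequality gives
\begin{equation}\label{poi}
\log|F^{(l)}_i(z)/M_l|\le\sigma_i|\Im z|+A\widetilde\Phi(z).
\end{equation}

If $(t_l)$ has a bounded subsequence, then a subsequence of $F^{(l)}/M_l$ converges locally uniformly to a pair $F\ne0$ with $R_nF=0$ for $n\ne0$. The pair $zF(z)$ contradicts \eqref{uniq}.

Otherwise $|t_l|\to\infty$; say $t=t_l\to+\infty$, the other sign being symmetric. Take $x=\lfloor t\rfloor$ and an odd $N$ with $|N-A\Phi(t)/2|\le1$. For large $l$ we have $x\le N^2$ and $\Omega(x+N)\le4\Phi(t)\le\gamma N$. Next,
$$
\Phi(s)\le\Phi(t)+3|s-t|\Phi(t)/t,\qquad |s|\le2t.
$$
Splitting the Poisson integral at $|s|=2t$, we get for $|z-x|\le N$
$$
\widetilde\Phi(z)-\Phi(t)\le CN\frac{\Phi(t)}t\log\frac tN+CN\int_{2t}^\infty\frac{\Phi(s)}{s^2}\,ds=o(N).
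$$
By \eqref{poi}, the pair $e^{-A\Phi(t)}F^{(l)}/M_l$ satisfies the first condition of Lemma~\ref{local}. Its modulus at $t$ is $1$, and the values of $R_n$ on it are $O(e^{-2N})$. This contradiction proves the claim.

Apply the claim with $\sigma_1=\pi-v$ and $\sigma_2=\pi-u$, in setting (I) for (i) and in setting (III) for (ii). We obtain a non-zero $W\in\ell^2(\Z)$, real in the second case, such that
$$
\sum W_nF_1(n)=\sum a_nW_nF_2(n)=0,\qquad F_i\in\PW_{\sigma_i}.
$$
In (III) we use here both $F_2$ and $iF_2$. These relations mean that $(-1)^nW_n=V(n)$ and $(-1)^na_nW_n=U(n)$ for some $V\in\PW_v$ and $U\in\PW_u$. If $W$ is real, so is $V$.
\end{proof}

\section{Approximation results}\label{s4}

We begin with two lemmas of a standard kind. By the Beurling--Malliavin theorem \cite{BM}, \cite[Chapter IX]{K}, for a locally finite $\Lambda\subset\R$ the density $D_{BM}(\Lambda)$ is the supremum of $d$ for which there are disjoint intervals $I_n$ with $|I_n|\to\infty$, $\card(\Lambda\cap I_n)\ge d|I_n|$ and
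\begin{equation}\label{long}
\sum_n\frac{|I_n|^2}{1+\dist^2(0,I_n)}=\infty.
\end{equation}

\begin{lemma}\label{short}
Let $\Lambda\subset\R$ be locally finite. Suppose that the complement of a bounded interval is partitioned into intervals $C_i$, $|C_i|\ge1$, for which the series in \eqref{long} converges. If $\card(\Lambda\cap C_i)\le d|C_i|$ for all but finitely many $i$, then $D_{BM}(\Lambda)\le d$.
\end{lemma}

\begin{proof}
Let $I_n$ be disjoint intervals with $|I_n|\to\infty$ and $\card(\Lambda\cap I_n)\ge d'|I_n|$, where $d'>d$. For large $n$, assign to $I_n$ the longer of the intervals $C_i$ containing its endpoints. Then $d'|I_n|\le d(|I_n|+2|C_i|)$, so $|I_n|=O(|C_i|)$. Hence the intervals assigned to $C_i$ have total length $O(|C_i|)$. Since $|C_i|=o(\dist(0,C_i))$, their distances to $0$ are comparable to $\dist(0,C_i)$. So \eqref{long} fails.
\end{proof}

The next construction is a variant of Ingham's \cite{In}, arranged to give a lower bound as well.

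\begin{lemma}\label{mult}
Let $\Psi\ge0$ be non-decreasing and unbounded on $[0,\infty)$, with $\int_0^\infty\Psi(x)(1+x^2)^{-1}dx<\infty$, and let $\sigma>0$. There are a function $\Psi_1$ with the same properties and an entire function $\varphi$ such that $|\varphi(z)|\le e^{\sigma|\Im z|}$ and
$$
e^{-\Psi_1(|x|)}\le\varphi(x)\le e^{-\Psi(|x|)},\qquad x\in\R.
$$
\end{lemma}

\begin{proof}
Let $\psi(z)=3\int_0^1(1-t)^2\cos zt\,dt=6(z-\sin z)/z^3$. Then $|\psi(z)|\le e^{|\Im z|}$, $\psi>0$ on $\R$, and $-\log\psi(x)$ is comparable to $\log(1+x^2)$. Put $b=\inf_{x\ge1}(-\log\psi(x))$ and $x_i=\inf\{x\ge1:\Psi(x)\ge b(i-1)\}$, $i\ge1$. For $x\ge1$,
$$
\Psi(x)/b\le\card\{i:x_i\le x\}\le1+\Psi(2x)/b.
$$
Hence $\sum1/x_i<\infty$. Choose $i_0$ with $\sum_{i\ge i_0}1/x_i\le\sigma$. We can take $\varphi(z)=c\prod_{i\ge i_0}\psi(z/x_i)$ and $\Psi_1(x)=C+C\sum_i\log(1+x^2/x_i^2)$, with small $c>0$ and large $C$.
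\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Fix $\eta\in(0,1/100)$ such that
\begin{equation}\label{eta}
(1/8-\eta)(1-2\eta)>\varepsilon+3\eta.
\end{equation}
For a set $\Lambda\subset\R$, let $\mathcal S(\Lambda)$ be the image of $\mathcal E(\Lambda)$ under the map $g\mapsto((-1)^n\widehat g(n))$. It is the closed span in $\ell^2(\Z)$ of the sequences $(1/(n-\lambda))_n$, $\lambda\in\Lambda\setminus\Z$, and of the unit vectors at the points of $\Lambda\cap\Z$. We need $a\in\mathcal S(\Lambda)$.

In both parts we apply Proposition~\ref{glue} to $c_n=a_n/h(n)$, where $h$ is a deterministic function which is real and non-zero on $\Z$. Writing $V_B=V_B[c']$ and $r_B=r_B[c']$, we put
$$
\Lambda=(\Z\setminus Y)\cup\Theta\cup\bigcup_{B\in\mathcal G}\mathcal Z(V_B).
$$
To get $a\in\mathcal S(\Lambda)$, it is enough to know that
\begin{equation}\label{hr}
(hr_B)|_\Z\in\mathcal S(\Lambda),\qquad B\in\mathcal G.
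\end{equation}
Indeed, let $y_B$ equal $hc'$ on $B$, $hr_B$ on $Y\setminus B$, and $0$ outside $Y$. By Lemma~\ref{gauss}(ii), it differs from $(hr_B)|_\Z$ only on $\Lambda\cap\Z$, so $y_B\in\mathcal S(\Lambda)$. By Proposition~\ref{glue}, $\sum_By_B=a\mathbf 1_Y$ and $\sum_B|y_B|\le2|a|$ pointwise. So the series converges in $\ell^2$, and $a\mathbf 1_Y\in\mathcal S(\Lambda)$. Clearly, $a\mathbf 1_{\Z\setminus Y}\in\mathcal S(\Lambda)$ as well.

When counting points, we identify a cell with the union of the unit intervals centred at its elements.

\smallskip
\emph{Part} (b). Take $h=1$ and $\Theta=\emptyset$. Then \eqref{hr} follows by expanding $r_B$ in partial fractions. By \eqref{dbl}, there are $C$ and $p$ such that
\begin{equation}\label{temp}
\omega(|n'|)\le C(1+|n-n'|)^p\omega(|n|),\qquad n,n'\in\Z.
\end{equation}
Divide $\Z$ into the cells $\{iL,\dots,(i+1)L-1\}$. Let $\mathcal G$ consist of the blocks on which $a$ is balanced and $1/N\le|\zeta_n|\le N$. Different blocks belong to $\mathcal G$ independently, with the same probability $p_L$. By Lemma~\ref{wendel}, $p_L\to1$ as $L\to\infty$.

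Let $n\in Y$ and $B\in\mathcal G$ lie in cells whose indices differ by $s\ge1$. Then
$$
\max_B|a|\le CN^2(2sL)^p|a_n|,\qquad w_B(n)\le((1-2\eta)/s)^j.
$$
Since $j\ge\eta N$, condition \eqref{small} holds if $L$ is large. Fix such an $L$, for which also $p_L(k+1)/L>\varepsilon$; this is possible by \eqref{eta}. We obtain $f\in\mathcal E(\Lambda)$.

A cell contains $L-k-1$ points of $\Lambda$ if its block is in $\mathcal G$, and $L$ points otherwise. Group together the cells with $l^2\le i<(l+1)^2$, and likewise for negative $i$. By Hoeffding's inequality and the Borel--Cantelli lemma, the proportion of blocks from $\mathcal G$ in a group tends to $p_L$ almost surely. Lemma~\ref{short} gives
$$
D_{BM}(\Lambda)\le1-p_L(k+1)/L<1-\varepsilon.
$$

Next we check that $\Lambda$ is separated. Translate all blocks $B\in\mathcal G$ to one position, and divide each vector $c'|_B$ by the largest value of $\omega(|n|)$ on $B$. By \eqref{temp}, the moduli of the resulting coordinates lie between two positive constants. Every limit of such vectors is admissible. Indeed, $|\arg(c'_n/a_n)|\le\arcsin(\theta/2)<\theta$, so the arguments of the limit differ by at most $\theta$ from those of some balanced vector. Thus our vectors lie in a compact set of admissible vectors. The polynomial $V_B$ depends continuously on the vector, has fixed degree, and has simple zeros. So these zeros are uniformly separated. They lie in $\conv B$, at distance at least $1$ from the rest of $\Lambda$.

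For every $B\in\mathcal G$, add to $\Lambda$ the $k+1$ points given by Lemma~\ref{gauss}(i). Move each new point by at most $1/10$, so that it is at distance at least $1/(20L)$ from all the other points. Each cell now contains $L$ points, which we enumerate as $\lambda_n$ by the integers $n$ of that cell. The sequence $(\lambda_n)$ is separated, $\sup|\lambda_n-n|<\infty$, and
$$
\Bigl|\frac1L\sum_{n=iL}^{(i+1)L-1}(\lambda_n-n)\Bigr|\le\frac1{10},\qquad i\in\Z.
$$
Avdonin's theorem \cite{Av} states that these conditions, with any constant less than $1/4$ on the right, make $\{e^{i\lambda_nt}\}$ a Riesz basis in $L^2[-\pi,\pi]$. Its subsystem indexed by $\Lambda$ is a Riesz basis in $\mathcal E(\Lambda)$.

\smallskip
\emph{Part} (a). Fix an integer $M\ge1/\eta$. Apply Lemma~\ref{mult} with $\Psi(x)=\Omega(x)+\log(M(1+x^2))$ and $\sigma=\pi/M$, and put
$$
\Theta=\tfrac12+M\Z,\qquad h(z)=\frac{\varphi(z)}{\sin(\pi(z-\frac12)/M)}.
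$$
On $\Z$, the denominator is at least $1/M$ in modulus. Almost surely, $1/|n|\le|\zeta_n|\le|n|$ for all large $|n|$. For these $n$,
$$
1\le|c_n|\le e^{\Psi_2(|n|)},\qquad\text{where }\Psi_2(x)=\Psi_1(x)+\log(1+x).
$$
Let $L_s$ be the least power of $2$ with $L_s\ge2^{s/2}+2\eta^{-2}\Psi_2(2^{s+1})$. Then $\sum2^{-s}L_s<\infty$, and in particular $L_s\le2^s$ for large $s$. For $s\ge s_0$, divide $\{2^s,\dots,2^{s+1}-1\}$ and its mirror image into cells of length $L_s$. Let $\mathcal G$ consist of all their blocks.

By Lemma~\ref{wendel} and the Borel--Cantelli lemma, almost surely $c$ is balanced on all these blocks once $s_0$ is large. For a block $B$ of generation $s$ and $n$ outside its cell,
$$
w_B(n)\max_B|c|\le(1-2\eta)^je^{\eta^2L_s/2}\le e^{-\eta^2L_s}.
$$
There are at most $2^{s+1}$ such blocks. So \eqref{small} holds if $s_0$ is large.

To verify \eqref{hr}, note that $r_B$ has no poles in $\Theta\cup\Z$, by Lemma~\ref{gauss}. Hence the poles of $hr_B$ are simple and lie in $\Lambda\setminus\Z$. The residues are summable, since $\varphi(x)\le(1+x^2)^{-1}$. On the circles centred at $0$ with large integer radii, $h$ is uniformly bounded and $r_B$ tends to $0$. Therefore $hr_B$ is the sum of its principal parts. This expansion converges in $\ell^2(\Z)$, because the sequences $(1/(n-\lambda))_n$, $\lambda\in\Theta$, have equal norms. Thus $f\in\mathcal E(\Lambda)$.

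A cell of length $L$ contains at most $L-k-1+2(L/M+1)$ points of $\Lambda$. By \eqref{eta}, this is at most $(1-\varepsilon-\eta/2)L$ for large $L$. For the cells, the series in \eqref{long} is dominated by a multiple of $\sum2^{-s}L_s$. Lemma~\ref{short} completes the proof.
\end{proof}

For Theorem~\ref{t2} we use duality. By Parseval's identity, $f\in\mathcal E(\Lambda)$ if and only if
\begin{equation}\label{dual}
\sum_{n\in\Z}(-1)^na_nH(n)=0\quad\text{for all }H\in\PW_\pi\text{ vanishing on }\Lambda.
\end{equation}
By the spectrum of $V(z)=\int g(t)e^{itz}\,dt$ we mean the support of $g$. The next lemma is a relative of the equivalence between approximation and interpolation in \cite{BBK}. A gap between the two spectra makes the proof short and permits complex zeros.

\begin{lemma}\label{synth}
Let $U,V\in\PW_\pi$, $V\ne0$, and $U(n)=a_nV(n)$ on $\Z$. Let $[\alpha,\beta]$ be the convex hull of the spectrum of $V$. If the spectrum of $U$ lies in $[\alpha+\varepsilon,\beta-\varepsilon]$ for some $\varepsilon>0$, then $f\in\mathcal E(\mathcal Z(V))$.
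\end{lemma}

\begin{proof}
Let $H\in\PW_\pi$ vanish on $\mathcal Z(V)$, counting multiplicities. The entire function $F=UH/V$ is of bounded type in the upper and lower half-planes. The mean types of $V$ there are $-\alpha$ and $\beta$, so those of $F$ are at most $\pi-\varepsilon$. By Krein's theorem \cite[Lecture 16]{L}, $F$ has exponential type at most $\pi-\varepsilon$.

Furthermore, $F(n)=a_nH(n)$ for all $n$, and this sequence is summable. By the Plancherel--P\'olya theorem \cite[Chapter 10]{Bo}, an entire function of type less than $\pi$ which is square summable on $\Z$ belongs to $L^2(\R)$. Thus $F\in\PW_{\pi-\varepsilon}$, and the continuous function $\sum F(n)e^{-int}$ vanishes at $t=\pi$. This is \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
We use Proposition~\ref{crit} for countably many values of the parameters only.

Suppose that $f\in\mathcal E(\Lambda)$ and $D_{BM}(\Lambda)<d<1$, with $d$ rational. Choose a non-zero $V\in\PW_{\pi d}$ vanishing on $\Lambda$. If $\Lambda=\overline\Lambda$, then $\overline{V(\overline z)}$ also vanishes on $\Lambda$, and we can choose $V$ real. Applying \eqref{dual} to $V(z)e^{itz}$, $|t|\le\pi(1-d)$, we get
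\begin{equation}\label{gap}
\sum_{n\in\Z}a_nV(n)e^{int}=0,\qquad \pi d\le|t|\le\pi.
\end{equation}
So \eqref{uv} has a solution with $u=v=\pi d$. Under \eqref{log}, Proposition~\ref{crit} gives $d\ge1/2$, and $d\ge2/3$ if $V$ is real. This proves the lower bounds.

Suppose now that \eqref{log} fails. Increasing $d$ slightly and multiplying $V$ by $(\sin(\kappa z)/z)^3$ with small $\kappa$, we may assume that $\sum|\zeta_nV(n)|<\infty$. Let $\mu$ be the measure with masses $a_nV(n)$ at the integers. Then $|\mu|([x,\infty))\le C\omega(x)$ for $x\ge0$, so
$$
\int_0^\infty\frac{\log|\mu|([x,\infty))}{1+x^2}\,dx=-\infty.
$$
By Beurling's theorem \cite[Chapter VII]{K}, the Fourier transform of a non-zero finite measure with this property cannot vanish on an interval. Hence \eqref{gap} gives $\mu=0$. Almost surely no $a_n$ vanishes, so $V=0$, which is a contradiction. Thus $d_\C(f)=1$.

It remains to prove the upper bounds under \eqref{log}. Theorem~\ref{t1} gives $d_\R(f)\le7/8$. Let $\varepsilon>0$ be small and rational.

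By Proposition~\ref{crit}(ii), problem \eqref{uv} has a solution with real $V$ for $u=2\pi/3-\varepsilon$ and $v=2\pi/3+3\varepsilon$. By the same proposition, $V\notin\PW_{2\pi/3+\varepsilon}$. The spectrum of a real function is symmetric, so Lemma~\ref{synth} applies. The sequence $\mathcal Z(V)$ is invariant under conjugation, and therefore $d_{\rm sym}(f)\le2/3+3\varepsilon/\pi$.

By Proposition~\ref{crit}(i), problem \eqref{uv} has a solution for $u=\pi/2-\varepsilon$ and $v=\pi/2+2\varepsilon$. Let $[\alpha,\beta]$ be the convex hull of the spectrum of $V$. If $\beta\le\pi/2-\varepsilon/2$, then $e^{5i\varepsilon z/4}V(z)\in\PW_{\pi/2+3\varepsilon/4}$. Together with $U$, this function solves \eqref{uv} for the data $a_ne^{-5i\varepsilon n/4}$, the sum of the types being $\pi-\varepsilon/4$. These data have the same distribution as $a_n$, so this has probability zero. Thus $\beta>\pi/2-\varepsilon/2$, and similarly $\alpha<-\pi/2+\varepsilon/2$. Lemma~\ref{synth} gives $d_\C(f)\le1/2+2\varepsilon/\pi$. Letting $\varepsilon\to0$ finishes the proof.
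\end{proof}

Our two remarks concern the interval that remains for $d_\R(f)$.

\begin{remark}
The constant $1/8$ is the limit of the construction in Section~\ref{s2}. To save $k$ poles we impose more than $4k$ real conditions on $N$ positive weights. By Wendel's formula, such weights exist only with exponentially small probability when $4k>(1/2+\eta)N$.
\end{remark}

\begin{remark}
The bound $d_\R(f)\ge2/3$ uses only that $V$ can be chosen real. Since $d_{\rm sym}(f)=2/3$, any improvement of this bound must use that the zeros of $V$ are real.
\end{remark}

\end{document}
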